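# A Short Proof of the Johnson–Zippin Extension Theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** An elementary proof is given that an operator from a weak\*-closed subspace of an $\ell_1$-sum of finite dimensional spaces into $C(K)$ extends to the whole sum, with norm increased by a factor of at most $1+\varepsilon$. A hyperplane of $\ell_1$ shows that $\varepsilon$ cannot be omitted.

*Mathematics Subject Classification.* Primary 46E15; Secondary 46B20.

## 1. Introduction.

The Hahn–Banach theorem extends a $C(K)$-valued operator separately at each point of $K$, but the resulting functions need not be continuous. Following Johnson and Zippin [JZ2], we name the situation in which continuity can be kept.

**Extension Property.** *Let $E$ be a subspace of a Banach space $X$. The pair $(E,X)$ has the E.P. if, for every compact Hausdorff space $K$, each bounded linear operator $T\colon E\to C(K)$ extends to a bounded linear operator $\mathbf T\colon X\to C(K)$. It has the $\lambda$-E.P. if one can always arrange that $\|\mathbf T\|\le\lambda\|T\|$.*

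Lindenstrauss and Pełczyński [LP] obtained the $(1+\varepsilon)$-E.P. for all subspaces of $c_0$. The main theorem of [JZ2] gives the E.P. for weak\*-closed subspaces $E$ of an $\ell_1$-sum of finite dimensional spaces. The constant there is $1+\varepsilon$ if $E$ has the approximation property, and $3+\varepsilon$ in general. Kalton [Kal] later obtained $1+\varepsilon$ for every weak\*-closed subspace of $\ell_1$. We prove the following statement, which contains the theorem of [JZ2] and this improvement.

**Theorem.** *Let $X=(\sum_{n=1}^\infty X_n)_1$, where each $X_n$ is finite dimensional, and give $X$ the weak\* topology induced by $(\sum X_n^*)_{c_0}$. If $E$ is a weak\*-closed subspace of $X$, then $(E,X)$ has the $(1+\varepsilon)$-E.P. for every $\varepsilon>0$.*

The proof in [JZ2] depends on the structure theory of quotients of $c_0$-sums and on blocking finite dimensional decompositions. The homological approach also depends on this structure theory (see the proof of Proposition 3.1 in [CMS]).

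The closest earlier proof is Kalton's, for which see also [CC, Chapter 8]. He extends one dimension at a time, and we take that plan from him. His one-step extension comes from inserting a continuous function between two semicontinuous envelopes. This leads to a criterion on pairs of sequences, which is then verified through limits of norms along weak\*-convergent sequences. (This outline of his argument is from memory, and nothing below depends on it.)

Our simplification is in the one-step extension. The usual Hahn–Banach choice for the value at a new vector $x$, when $\|T\|=1$, is the pointwise infimum
$$\inf_{a\in E}\,\bigl(Ta+\|x-a\|\bigr).$$
We show that, at an arbitrarily small cost in norm, $E$ may be replaced in this formula by a *finite* subset, which depends on neither $T$ nor $K$. Continuity is then automatic. No envelopes, insertion or selection theorem, sequential criterion, or decomposition of $E$ is needed. A finite dimensional relative of this device is the covering by cones that Lancien and Randrianantoanina [LR] use to extend Hölder maps.

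## 2. Preliminaries.

From now on $X$ is as in the Theorem. Scalars are real until Step 3 of Section 3. We use two textbook facts:

- Bounded weak\*-closed sets are weak\*-compact (Banach–Alaoglu).
- The sum of a weak\*-closed subspace and a finite dimensional subspace is weak\*-closed [Rud, Theorem 1.42].

Let $P_n\colon X\to X_n$ be the coordinate projection. Then $\|y\|=\sum_n\|P_ny\|$ for $y\in X$. Since $X_n$ is finite dimensional, $P_n$ is weak\*-to-norm continuous.

The following lemma says that every point of $E$ can be reached from $x$, with almost no detour, through one of finitely many points of $E$.

**Lemma 2.1.** *Let $E$ be a weak\*-closed subspace of $X$, let $x\in X\setminus E$, and let $\lambda>1$. There is a finite set $A\subset E$ such that for each $e\in E$ some $a\in A$ satisfies*
$$\|x-a\|+\|a-e\|<\lambda\|x-e\|.\tag{1}$$

**Proof.** For $a\in E$, let $U_a$ be the set of all $e\in E$ which satisfy (1). Since $x\ne a$, we have $a\in U_a$. Adding $\|x-a\|$ to both sides of (1) and expanding the norms, we see that $e\in U_a$ if and only if
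$$\sum_{n=1}^\infty\Bigl(\lambda\|P_n(x-e)\|+\|P_n(x-a)\|-\|P_n(a-e)\|\Bigr)>2\|x-a\|.$$
Each term of the series is a weak\*-continuous function of $e$, and is nonnegative by the triangle inequality. So the sum exceeds $2\|x-a\|$ exactly when some partial sum does. Hence $U_a$ is relatively weak\*-open in $E$.

If $e\in E\setminus U_0$, then
$$\lambda\|x-e\|\le\|x\|+\|e\|\le 2\|x\|+\|x-e\|,$$
so $\|x-e\|\le2\|x\|/(\lambda-1)$. Thus $E\setminus U_0$ is bounded and weak\*-closed, hence weak\*-compact. It is therefore covered by finitely many sets $U_{a_1},\dots,U_{a_m}$. Take $A=\{0,a_1,\dots,a_m\}$. ∎

## 3. Proof of the Theorem.

**Step 1.** *If $E$ is a weak\*-closed subspace of $X$ and $x\in X$, then $(E,E+\mathbb Rx)$ has the $\lambda$-E.P. for every $\lambda>1$.*

**Proof.** Let $T\colon E\to C(K)$ be an operator. We may assume that $x\notin E$ and $\|T\|=1$. Take $A$ from Lemma 2.1 and put
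$$f(k)=\min_{a\in A}\,\bigl((Ta)(k)+\|x-a\|\bigr),\qquad k\in K.$$
Since $A$ is finite, $f\in C(K)$.

For $a,b\in A$ we have $Ta-Tb\le\|a-b\|\le\|x-a\|+\|x-b\|$ pointwise on $K$. Hence
$$Ta-\|x-a\|\ \le\ \min_{b\in A}\,\bigl(Tb+\|x-b\|\bigr)\ =\ f\ \le\ Ta+\|x-a\|,$$
that is,
$$\|f-Ta\|\le\|x-a\|\qquad\text{for all }a\in A.\tag{2}$$
Given $e\in E$, choose $a\in A$ satisfying (1). Then
$$\|f-Te\|\le\|f-Ta\|+\|Ta-Te\|\le\|x-a\|+\|a-e\|\le\lambda\|x-e\|.\tag{3}$$
Define $\mathbf T(e+tx)=Te+tf$ for $e\in E$ and $t\in\mathbb R$. This is a linear extension of $T$. For $t\neq0$, inequality (3) applied to $-e/t$ gives $\|Te+tf\|\le\lambda\|e+tx\|$. For $t=0$ the same bound is clear. ∎

**Step 2.** *The Theorem holds for real scalars.*

**Proof.** Let $\{z_n\}_{n=1}^\infty$ be norm dense in $X$. Put $E_0=E$ and $E_n=E_{n-1}+\mathbb Rz_n$. Each $E_n$ is weak\*-closed. Starting from $T_0=T\colon E\to C(K)$, use Step 1 to extend $T_{n-1}$ to $T_n\colon E_n\to C(K)$ with
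$$\|T_n\|\le(1+\varepsilon)^{2^{-n}}\|T_{n-1}\|.$$
Together the $T_n$ define an operator of norm at most $(1+\varepsilon)\|T\|$ on the dense subspace $\bigcup_nE_n$. Its continuous extension to $X$ is the required $\mathbf T$. ∎

**Step 3.** *The Theorem holds for complex scalars.*

**Proof.** Regarding the $X_n$ as real spaces does not change the weak\* topology. By Step 2, $\operatorname{Re}T$ has a real-linear extension $S\colon X\to C(K,\mathbb R)$ with $\|S\|\le(1+\varepsilon)\|T\|$. Then $\mathbf Ty=Sy-iS(iy)$ is complex-linear and extends $T$. Given $y\in X$ and $k\in K$, there is a scalar $\theta$ of modulus one for which
$$|(\mathbf Ty)(k)|=(\mathbf T(\theta y))(k)=(S(\theta y))(k)\le\|S\|\,\|y\|.$$
Hence $\|\mathbf T\|\le(1+\varepsilon)\|T\|$. ∎

## 4. Concluding Remarks and Problems.

The proof of the Theorem is complete. We add an example showing that its constant is sharp.

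Problem 4.6 of [JZ2] asks whether every weak\*-closed subspace of $\ell_1$ has the $1$-E.P. The answer is no, although we do not know whether this has been noted before. A hyperplane of $c_0$ plays the same role in [JZ1]. The use of two sequences of functionals with unique Hahn–Banach extensions follows the idea of [JZ2, Proposition 4.2].

**Proposition 4.1.** *Let $E=\{x\in\ell_1:\sum_jx_j/j=0\}$. Then $E$ is weak\*-closed, and $(E,\ell_1)$ fails the $1$-E.P.*

**Proof.** The subspace $E$ is the kernel of $h=(1/j)_{j=1}^\infty\in c_0$, so it is weak\*-closed. Write $\delta_j$ for the unit vectors. For $n\ge2$ define norm one elements of $\ell_\infty=\ell_1^*$ by
$$u_n=\delta_n-\delta_{n+1},\qquad v_n=u_n+\sum_{j<n}\frac{\delta_j}{j}.$$
Then $u_n\to0$ and $v_n\to h$ in the weak\* topology of $\ell_\infty$. Since $h$ vanishes on $E$, the formula
$$Tx=\bigl(u_2(x),\,v_2(x),\,u_3(x),\,v_3(x),\dots\bigr)$$
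defines an operator of norm at most one from $E$ into $c=C(\mathbb N\cup\{\infty\})$.

Suppose that $\mathbf T\colon\ell_1\to c$ extends $T$ and $\|\mathbf T\|\le1$. If $w$ is $u_n$ or $v_n$, the corresponding coordinate functional of $\mathbf T$ agrees with $w$ on $E$. It therefore equals $w+th$ for some scalar $t$. Its entries in positions $n$ and $n+1$ are $1+t/n$ and $-1+t/(n+1)$. Both have modulus at most one, which forces $t=0$. So the formula for $T$ also describes $\mathbf T$. But then $\mathbf T\delta_1=(0,1,0,1,\dots)$, which is not in $c$. ∎

**Remark.** In the real case, the only property of $C(K)$ that we used, besides completeness, is that the finitely many pairwise intersecting balls in (2) have a common point. Lindenstrauss [Lin] showed that every finite family of pairwise intersecting closed balls in a real Banach space $Y$ has a common point whenever $Y^*$ is isometric to an $L_1$-space. The same proof therefore gives $(1+\varepsilon)$-extensions into every such $Y$. It does not give the isomorphic variant for general $\mathcal L_\infty$ ranges, which is discussed in [CMS].

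According to [JZ2, Section 4], finite dimensional subspaces of $\ell_1$ do have the $1$-E.P., by work of Samet. Together with Proposition 4.1, this suggests:

**Problem 4.1.** *For which weak\*-closed subspaces $E$ of $\ell_1$ does $(E,\ell_1)$ have the $1$-E.P.?*
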